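# Morphing triangulations of the sphere and the plane on a polynomial grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give the first polynomial-time algorithm for morphing between two isomorphic shortest-path triangulations of the sphere. This answers a question of Erickson and Howard; the best previous algorithm, from Cairns's 1944 proof, is exponential. Our morph has O(n⁵) linear steps, and its coordinates have O(log n + log U) bits when the input coordinates are integers bounded by U. The same construction gives straight-line morphs of connected plane graphs with polynomially many steps on a polynomial grid, answering a question of Alamdari et al. for connected graphs.

## 1. Introduction

Let T be a simple triangulation of the oriented sphere with n ≥ 4 vertices. A *spherical drawing* assigns a vector p_i ∈ ℝ³ to each vertex so that det(p_i,p_j,p_k) > 0 for every counterclockwise face (i,j,k), and the corresponding spherical triangles tile the sphere. We regard planar straight-line drawings as lying in the plane z = 1, with the outer face exempt from the determinant condition.

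A *step* is a linear interpolation between two drawings, its *keyframes*, that passes only through drawings. A *morph* is a sequence of steps.

### Previous results

**The sphere.** Cairns [8] proved that any two spherical drawings of T are connected by a continuous family of drawings. His proof gives an exponential algorithm. Efficient algorithms were known for special classes of drawings [3, 10, 13], or when edges may bend [10]. Erickson and Howard [10] pose the existence of an efficient general algorithm as an open problem.

**The plane.** Alamdari et al. [1] morph with O(n) steps on a real RAM; see also [11]. They ask for polynomially many steps with logarithmically many bits per coordinate. This was known for Schnyder drawings [5], for trees [4], and when edges may bend [6].

The *resolution* of a planar drawing is the ratio of the smallest to the largest distance between disjoint vertices or edges. For triangulations of resolution r, Di Battista and Frati [9] obtain morphs of resolution (r/n)^{O(n)} using the Floater–Gotsman method. They also show that this method cannot guarantee polynomial resolution.

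### New results

**Theorem 1.** Let two spherical drawings of T have integer coordinates of absolute value at most U. In time polynomial in n and log U, one can compute a morph between them with O(n⁵) steps. After one common scaling, all keyframes have integer coordinates bounded by (nU)^{O(1)}. At all times, every face has area at least (nU)^{−O(1)}.

**Theorem 2.** The same holds for two planar drawings of a maximal plane graph with the same outer triangle, which stays fixed. Consequently, any two such drawings with real coordinates and resolution at least r are joined by O(n⁵) steps, with resolution (r/n)^{O(1)} throughout.

**Corollary 3.** Any two planar straight-line drawings of a connected plane graph on a U × U grid are joined by polynomially many steps, with keyframes on a refined grid of side (nU)^{O(1)}.

We have not optimized the exponents. We obtain neither a linear number of steps nor the linear-size grid asked for in [6].

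### Method

Di Battista and Frati bound resolution by growing a triangulated disk, one vertex at a time, inside a thin strip. In their argument, a distant neighbour matters only through being above or below the strip. Part of our construction resembles this picture.

We contract edges as Cairns does, but keep each contracted cluster as a tiny drawing made of thin disks. To merge two clusters, we grow one thin disk vertex by vertex at the expense of the other. In [9], every new vertex costs a multiplicative factor. We avoid this loss by using Schnyder's barycentric coordinates instead of Floater's, and by resetting the coordinates after each merger. As in [9], a resolution bound then allows us to perturb and round the drawings.

## 2. Conventions

A continuous motion that starts at a drawing and keeps all face determinants positive consists of drawings. Indeed, the facewise map is a branched covering whose degree remains one. In the plane, we keep the outer triangle fixed.

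A linear motion is *parallel* if all vertices move parallel to one vector. Determinants are then affine in time, so **a parallel motion needs to be checked only at its ends**.

Put b = ⌈log₂(nU)⌉. Call a rational number *short* if it has O(b) bits.

**Lemma 4.** A polynomial of degree at most three with short coefficients that is positive on [0,1] is at least 2^{−O(b)} there.

*Proof.* Its minimum is attained at an endpoint or at a root of its derivative. The minimum is therefore a nonzero algebraic number of degree at most two and height 2^{O(b)}. ∎

We use this in two ways.

* The short keyframes of a morph can be rounded to a common dyadic grid of mesh 2^{−O(b)}. We round whenever a division occurs, so sums of n coordinates remain short.
* Whenever we choose h "small", we require inequalities f₀(τ) + h f₁(τ) + ⋯ > 0 on [0,1], of bounded degree, with short coefficients and f₀ > 0. Thus h can be a power of two of size 2^{−O(b)}. "Large" parameters are reciprocals of small ones.

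Each such choice may increase the constant in O(b). Only a bounded number of choices will be nested, because our loops return to freshly computed coordinates after every iteration.

## 3. Schnyder shapes

A *tripod* is a simple plane triangulation with at least one inner vertex and with outer vertices E, N, S in counterclockwise order. Its *body* is the subcomplex induced by the inner vertices. A *side of colour c* is an ordered pair (i,j) of inner vertices such that (i,j,c) is a counterclockwise face, where c ∈ {E,N,S}.

A *Schnyder wood* directs the inner edges and colours them E, N, S. Each inner vertex has one outgoing edge of each colour, in counterclockwise order. Incoming edges of one colour lie between the outgoing edges of the other two. Inner edges at an outer vertex c are incoming and have colour c.

We use four standard facts.

**(W1)** [14] Woods exist, and each colour class is a tree. The three monochromatic paths from an inner vertex v divide the inner faces into regions R_c(v), with R_c(v) opposite c. If u ∈ R_c(v), then R_c(u) ⊆ R_c(v). The face counts m_c(v) of these regions are the barycentric coordinates of a planar drawing, the *count drawing*. Along an edge of colour c, the coordinate m_c increases and the other two strictly decrease.

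**(W2)** [12, 5] Woods correspond bijectively to orientations of the inner edges with outdegree three at every inner vertex. Inside a separating triangle, all edges at a corner point to that corner and share a colour, and the three corners receive different colours. A wood restricts to woods inside and outside the triangle. Conversely, any inside and outside woods combine, after cyclically renaming the inside colours.

**(W3)** [7, 5] Any two woods of a k-vertex tripod are joined by O(k²) reversals of directed triangles, which can be found in polynomial time. A reversal changes no colour outside the triangle.

**(W4)** [14] Let D be a triangulated disk with boundary edge NS. Form a tripod D⁺ by joining E to its boundary vertices. Enlarge D by joining a new vertex v to a boundary path that has at least one edge and avoids the edge NS. Every wood of D⁺ extends to the new tripod, unchanged on D. The interior vertices of the path point to v with colour E.

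Use the plane coordinates x = m_E and y = m_N − m_S. An edge of colour c then points into the open cone C_c, where

C_E = {|y| < x},  C_N = {y > −x > 0},  C_S = {y < x < 0}.

A *shape* maps the inner vertices to the plane. It is a *Schnyder shape* if, for some wood, every body edge points into the cone of its colour. The restriction of a count drawing is a *count shape*. A shape δ is *admissible* if all body faces are positively oriented and

det(δ_j − δ_i, ν) > 0

for every side (i,j) of colour c and every nonzero ν in the closure of C_c.

A *block* is an edge or a triangulated disk. Its sides are its boundary edges directed clockwise; a single edge has two sides. A *colouring* divides the sides into arcs N, E, S in clockwise order, with at most one arc empty. It determines a tripod with this block as body: join each outer vertex to its arc, regarding an empty arc as a single corner.

**Lemma 5.**
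(a) The Schnyder shapes of one wood form a convex set of admissible shapes.
(b) A Schnyder shape restricts to a Schnyder shape on each block of the body, with its inherited colouring.

*Proof.* (a) Convexity is clear. Every body face has two edges of different colours. Vectors from different cones are never parallel, so the face has the same orientation as in the count drawing.

For a side (i,j) of colour c, both i and j send their c-edges to the outer vertex c. Thus the edge ij has another colour, and is not parallel to any nonzero vector in the closure of C_c. The sign is again determined by the count drawing.

(b) Let w be a boundary vertex of a block B, and let c,c′ be the colours of its two sides. If c = c′, the only edge at w outside B is wc. Otherwise, the triangle wcc′ separates B − w from all other blocks at w.

If B − w is outside this triangle, delete its interior. If B − w is inside, keep only the inside, restore the third outer vertex, and direct w to all three outer vertices. By (W2), either operation gives a wood with the same colours on B. Doing this at every w produces the tripod of B. ∎

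Consider a separating triangle Δ with a fixed wood inside it. The *fill* of a positively oriented triangle F places the interior vertices of Δ as in their count drawing with outer triangle F. Say that F is *nested* in Δ if each corner of Δ has nonpositive barycentric coordinates at the two noncorresponding corners of F.

**Lemma 6.**
(a) In a count drawing, the interior of Δ is the fill of a nested triangle. Nestedness persists if a corner that is an outer vertex c is replaced by a point sufficiently far out in a direction of C_c.
(b) If F is nested in Δ, the linear motion from the fill of F to the fill of Δ keeps all faces inside Δ positive.

*Proof.* (a) Let p_c be the corner receiving colour c. The paths from an interior vertex v pass through the corners. Hence the number μ_c of faces of R_c(v) outside Δ is independent of v. The interior is therefore the fill of F = {m : m_c ≥ μ_c for all c}.

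For c′ ≠ c, we have R_{c′}(p_c) ⊆ R_{c′}(v). The paths from p_c do not enter Δ, and R_{c′}(v) does not contain all of Δ. Thus m_{c′}(p_c) ≤ μ_{c′}, which is trivial if p_c is outer. This is nestedness. The permitted region for p_c is a translate of the closure of C_c, which gives the last assertion.

(b) Write Δ = AF, where A has row sums one and nonpositive off-diagonal entries. Such a matrix has positive determinant and a nonnegative inverse. So F lies in Δ, and the faces incident to two corners are positive. The other faces are positive by admissibility of the count shape.

At time τ we have the fill of F_τ = A_τF, where A_τ = (1−τ)I + τA. For τ > 0,

A A_τ⁻¹ = (I − (1−τ)A_τ⁻¹)/τ

has nonpositive off-diagonal entries. Thus F_τ remains nested. ∎

The next lemma adapts the morph of Barrera-Cruz, Haxell and Lubiw [5] so that it also preserves the side inequalities.

**Lemma 7.** Any two Schnyder shapes of a k-vertex tripod are joined by O(k²) steps through admissible shapes.

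*Proof.* By convexity and (W3), it suffices to join two count shapes whose woods differ by reversing a triangle Δ = (p,q,r). Its corners are inner vertices. We move its interior to the fill of Δ, interpolate the remaining vertices while carrying that fill, and apply Lemma 6 in reverse. The fill is the same for both woods, since the interior orientation is unchanged.

Side inequalities are linear, so we need only check faces during the middle step. A body face outside Δ has at most one reversed edge. If two of its unreversed edges have different colours, they determine its orientation throughout. Otherwise they share a colour c, and the reversed edge has a colour other than c in both woods. Its initial and final vectors then have the required determinant sign against all of C_c, and so does their interpolation.

Let the edges p→q, q→r, r→p have colours c₁,c₂,c₃. These are distinct, since the coordinate of a missing colour would decrease around the cycle. After reversal, q→p has colour c₂, because the other outgoing edges of q keep their colours. Thus q − p has positive c₁-coordinate and negative c₂-coordinate throughout, and similarly for the other two edge vectors.

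Consequently, no two of these three nonzero vectors point in the same direction. They cannot be collinear, so Δ and its fill remain positive. ∎

## 4. Growing one disk at the expense of another

Let M be a coloured block with k vertices whose N- and S-arcs are nonempty, and let H be its tripod. Let H′ be the triangulation obtained by contracting E into N.

Let s be the vertex where the S-arc ends and the N-arc begins, and let t be the other end of the S-arc. The N- and E-arcs together form the *upper path* from s to t.

A *split* is a partition (L,R) of the vertices of M, with s ∈ L and t ∈ R, such that

* L ∪ {N,S} induces a triangulated disk D_L in H;
* R ∪ {N,S} induces a triangulated disk D_R in H′.

For example, L = {s} gives a split. In any split, L is an initial segment of each of the two boundary paths from s to t.

Put H_L = D_L⁺. Form H_R by joining a new vertex W to the boundary of D_R, with W,S,N playing the roles of E,N,S. Given shapes X on L and Y = (x,y) on R, define

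[X,Y]_Λ = X on L, and (Λ − x, −y/4) on R.

Set ν_N = (0,1), ν_S = (0,−1) and ν_E = (2,1). Call a shape δ of M *good* if its faces are positive and det(δ_j − δ_i, ν_c) > 0 on every side (i,j) of colour c.

**Lemma 8.** Let (L,R) be a split. Suppose that the E-arc is empty or that L = {s}. There are count shapes X₀, Y₀, X of H_L, H_R, H such that, for large Λ, the shape [X₀,Y₀]_Λ is joined to X by O(k) steps through good shapes.

*Proof.*

**1. For any split, Schnyder shapes of H_L and H_R combine to a good shape when Λ is large.**

Under (x,y) ↦ (−x,−y/4), the cones of H_R belonging to W, N, S become

{|y| < −x/4},  {y > x/4 > 0},  {y < −x/4 < 0}.

The first contains (−1,0). The second contains ν_E, and has ν_N in its closure. The third has ν_S in its closure. Also, C_E contains both (1,0) and ν_E.

Admissibility therefore handles all faces and sides within L or within R. A face meeting both parts has an edge that is a side facing E in H_L or facing W in H_R. So its determinant has a positive coefficient of Λ. The same is true of the two sides joining the parts: the upper one points from L to R, and the lower one from R to L.

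**2. Removing pockets.**

A *pocket* is the interior of a separating triangle of H that avoids N and S. By hypothesis, such a triangle has two corners in the same part, say R. (If E is a corner, then L = {s}, and s is not adjacent to E.)

The disk D_L is 2-connected and contains at most one corner. It also contains N, which is outside the triangle. Hence the pocket lies entirely in R. It is the interior of a triangle of H_R, in which a corner in L is replaced by W and a corner E by N. The case of two corners in L is symmetric.

Deleting all maximal pockets thus leaves a coloured block, the *core*, with a split and with no pockets.

**3. In the core, if |R| ≥ 2, some vertex can be moved from R to L to give another split.**

Let N = r₀, r₁, …, r_ℓ, r_{ℓ+1} = S be the boundary path of D_R that avoids the edge NS. Choose an edge r_i r_j of H′ with j − i ≥ 2 minimal. The edge NS is a candidate.

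For i < g < j, the vertex r_g has no chord, so D_R − r_g is a disk. Moreover r_g ≠ t: since t is adjacent to both N and S, it can be chordless only when D_R is the triangle NSt.

The neighbours of r_g in L are nonempty and consecutive. It is adjacent to S only if g = ℓ, and then S is next to those neighbours. It is adjacent to N in H only if g = 1 and the upper side from L to r₁ has colour N, and then N is next to those neighbours. So if r_g has at least two neighbours in D_L, adding it to D_L gives a disk, as required.

Suppose instead that every such r_g has only one neighbour in D_L. Then j ≤ ℓ, and this neighbour is one common vertex w ∈ L, adjacent also to r_j.

* If i ≥ 1, then w r_i r_j is a triangle.
* If i = 0, the side (w,r₁) has colour E. Since r_j lies later on the upper path, w E r_j is a triangle.

On one side of this triangle, w has the neighbour r_{i+1}. On the other, it has a neighbour in D_L. The triangle therefore bounds a pocket, a contradiction.

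**4. Morphing the core.**

Repeat part 3, and finally add t to L. Use (W4) to extend a wood of the left tripod along this order. Grow a wood of the right tripod from t in the reverse order. (Such two-sided orders are reminiscent of [15].)

Insert fixed woods in the pockets. This gives woods of H_L, H_R and H; let X₀, Y₀ and X be their count shapes.

At every intermediate split of the core, X restricts to a Schnyder shape on the left and Y₀ to one on the right. By part 1, the combined shapes are good. Consecutive ones differ at one vertex, so they are joined by parallel steps. The last differs from X only at t. The first is reached from [X₀,Y₀]_Λ by convexity of the left Schnyder shapes.

**5. Carrying the pockets.**

During this morph, draw each pocket as the fill of its triangle. If one corner is E, represent it by the midpoint of the other two corners plus κν_E, with κ large. All these triangles remain positive.

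In a fill with corner E, the vector ν_E corresponds to a positive multiple of (1,0) in count coordinates. Its side inequalities follow from admissibility, except for the two sides at the other corners. Those two hold because interior vertices have y-coordinates strictly between those of the two corners.

At the start and at the end, Lemma 6 joins these fills to the positions prescribed by [X₀,Y₀]_Λ and by X. It applies because every substituted outer corner is far away in a direction inside the appropriate open cone. Side inequalities hold during these two steps by linearity. ∎

## 5. Thin shapes

A *framed block* has a nonzero vector ν_σ in an oriented plane for every side σ. We require that:

* along the clockwise boundary, the directions turn clockwise, weakly monotonically, exactly once around;
* they are not all equal;
* at most one line contains two opposite directions.

A shape δ is *valid* if its faces are positive and det(δ_j − δ_i, ν_σ) > 0 for every side σ = (i,j). We consider shapes up to translation.

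A vector ξ colours a side N if det(ξ,ν_σ) > 0, S if det(ξ,ν_σ) < 0, and E if ν_σ is a positive multiple of ξ. Call ξ an *axis* if every side receives a colour and at least two colours occur. The axis is *generic* if E does not occur.

A *thin shape with axis ξ* is a valid shape of the form

xξ + yη,  with det(ξ,η) > 0,

where (x,y) is a Schnyder shape for this colouring.

**Flattening.** Suppose a shape (x,y) has positive faces, and satisfies the side inequalities for (0,1), (0,−1), (1,0) on the sides coloured N, S, E respectively. Then xξ + hyη is valid for small h > 0. Indeed, its side determinants are

Δx·det(ξ,ν_σ) + hΔy·det(η,ν_σ).

The same applies to a whole morph. In particular, every axis has thin shapes, and shrinking η preserves thinness.

**Lemma 9.** Any two thin shapes of a framed block with k vertices are joined by O(k³) steps through valid shapes.

*Proof.* We describe four transitions, each using O(k²) steps.

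*(i) Axes ξ, ξ′ with the same colouring.* Choose η* with det(ξ,η*) > 0 and det(ξ′,η*) > 0, for example an N-vector or the negative of an S-vector. After flattening sufficiently, change η to η*, then ξ to ξ′, and then η* to the target's second vector. Change (x,y) by Lemma 7, and undo the flattening.

*(ii) A generic axis ξ and its opposite.* Flatten the morph of Lemma 8 with L = {s}. It ends at a thin shape with axis ξ.

For large Λ, all edges from R to s at its start lie in the cone belonging to W. By (W4), the start is therefore the image of a Schnyder shape of the whole block under (x,y) ↦ (−x,−y/4). After flattening, it is thin with axis −ξ.

*(iii) An axis ξ with all three colours.* Take the morph of Lemma 8 with L = {s}. Apply (x,y) ↦ (x, 2y − x), which makes ν_E horizontal, and flatten. The combined map is

(x,y) ↦ x(ξ − hη) + 2hyη.

The end differs by a parallel step from a thin shape with axis ξ. As in (ii), the start is thin with generic axis −(ξ − hη). The mirror-image argument gives −(ξ + hη).

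*(iv) An axis ξ with only the colours E and N.* Rename (E,N,S) as (N,S,E). The new count coordinates are x′ = m_S and y′ = m_E − m_N. Up to translation,

xξ + hyη = −x′(ξ + 3hη)/2 + y′(ξ − hη)/2.

For small h, this shape is thin both for ξ and for the generic axis −(ξ + 3hη)/2. The case of colours E and S is symmetric.

Thus every axis is connected to a generic one, and by (ii) only its line matters. If no two side vectors are opposite, the lines with side vectors strictly on both sides form a connected set. If two are opposite, all lines other than theirs have this property, and these lines again form a connected set.

Rotate within this set. At most k lines containing side vectors are crossed, and (iii) handles each crossing. There we use the side vector itself as axis and a fresh count shape, so precision does not accumulate. ∎

Shapes on the blocks of a connected graph can be chosen and morphed independently, by translating them to agree at cut vertices.

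**Lemma 10 (merging).** Let M be a framed block with k vertices, let d be a generic axis, and let (L,R) be a split for its colouring. Frame the blocks of L and R as follows. A side of M keeps its vector. Any other side receives d in L and −d in R.

Suppose δ is thin on all these blocks. For large Λ, translating R by Λd gives a valid shape of M. This shape is joined to a thin shape of M by O(k³) steps through valid shapes.

*Proof.* These are framings, by Lemma 5(b) applied to H_L and H_R and by genericity of d. Whenever all these blocks are valid, a large translation makes M valid, as in part 1 of the proof of Lemma 8.

Flatten the morph of Lemma 8 along d. It joins a shape δ* to a thin shape of M. By Lemma 5(b), δ* is thin on the blocks of L with axis d, and on those of R with axis −d.

Use Lemma 9 to morph δ to δ* on both parts, while keeping R translated by a sufficiently large multiple of d. Adjusting this translation at the start and removing it at the end are parallel steps. ∎

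## 6. Contracting clusters

### Clusterings

Let K be a simple triangulation of the sphere, or the complex K₃ consisting of two triangles glued along their boundaries. Consider a subgraph of the dual T* that is, as an embedded graph, a subdivision of K*.

The vertices of T in each of its regions form a *cluster*, which we identify with a vertex of K. The edges crossed by the path dual to uw form the *band* uw. Each face of K corresponds to one *branch face* of T, whose vertices lie in three different clusters.

We call this a *clustering of type K* if it satisfies:

**(C)** In each band, the edges incident to any one vertex are consecutive.

Thus the ends of a band in either cluster form a simple path. Each cluster is connected and has no holes, so its blocks are edges or triangulated disks.

A *placement* P is a drawing of K in general position, meaning that any three of its vectors are independent. For K₃, it is instead three pairwise independent vectors with a positive linear dependence.

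Frame each block of a cluster u in the plane ℝ³/ℝP_u, with area form det(P_u,·,·). A side receives P_w, where w is the cluster containing the third vertex of the face on that side.

These vectors follow the cyclic order around u. They are not all equal, since otherwise the block's closed boundary walk would lie in the simple path of one band. Opposite directions occur only for K₃. So this is a framing.

### Inflations

For δ : V(T) → ℝ³, put

p_i = P_u + εδ_i  for i in cluster u.

In the planar case, we subtract a multiple of P_u from δ_i to make its third coordinate zero. For K ≠ K₃, the leading term of a face determinant is as follows.

| Clusters of the face (i,j,k) | Leading term |
|---|---|
| u, v, w | det(P_u, P_v, P_w) |
| u, u, w | ε det(P_u, δ_j − δ_i, P_w) |
| u, u, u | ε² det(P_u, δ_j − δ_i, δ_k − δ_i) |

If δ is valid on every block, all these terms are positive.

For K₃, the two branch faces need a separate check. Write c₁P₁ + c₂P₂ + c₃P₃ = 0 with c_u > 0, and put φ = det(P₁,P₂,·). The faces (i₁,i₂,i₃) and (j₁,j₃,j₂) have zero constant term. Up to a positive factor, their coefficients of ε are

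Σ c_u φ(δ_{i_u})  and  −Σ c_u φ(δ_{j_u}).

The side inequalities make φ strictly decrease along a band path from i_u to j_u. Since n ≥ 4, we have i_u ≠ j_u for some u. The two coefficients therefore have positive sum, and translating one cluster makes both positive. We do this at every keyframe; positivity between keyframes follows by linearity.

Call p an *inflation* if δ is thin on every block, all leading terms are positive, and all face determinants are positive for every value in (0,ε].

**Lemma 11.** Any two inflations of the same clustering and placement are joined by O(n³) steps.

*Proof.* Apply Lemma 9 to each block and lift the keyframes to ℝ³. Changing lifts or translations takes one further interpolation. All leading terms stay positive. Decrease ε sufficiently, perform this morph, and then change ε to its target value. ∎

For each clustering and placement, fix a *default inflation*. Compute it directly from P, using count shapes, short axes, and small h and ε. Its precision depends only on n and the precision of P.

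### Contraction

**Lemma 12.** Suppose that deleting the dual path of uv gives a clustering of type K/uv. Let P and P′ be placements of K and K/uv that agree on all other clusters, with the merged cluster on the segment P_uP_v. Suppose the linear motion P(τ) from P to P′ is a drawing of K for τ < 1. Then the two default inflations are joined by O(n³) steps.

*Proof.* Put d = P_v − P_u. We may represent the vector of a side in u facing v by d, and that of a side in v facing u by −d. We keep these vectors at τ = 1.

We first find, for every block, one vector ξ ∈ ℝ³ that is a generic axis with the same colouring at both ends of the motion.

*Blocks outside u and v.* Only directions towards u or v change. They stay in a closed angle smaller than π that contains no direction to another neighbour. This is the angle of a face at uv if the cluster is adjacent to both, and the swept angle otherwise. The block also faces a cluster other than u and v, by (C) after contraction. Choose ξ generically to separate that direction from the angle.

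*Blocks in u or v.* Let o(τ) be the cluster's position. The functional ψ = det(o(τ),d,·) is constant in τ. It is nonzero on all side vectors other than ±d.

If ψ takes both signs on the side vectors, choose ξ = d + hν, where ν is a side vector with ψ(ν) ≠ 0 and h is small.

Otherwise the side vectors lie in a closed half-plane, with at most one direction on its boundary. Distinct directions are never opposite, and they never coincide, since they lead to distinct neighbours. Their angular order is therefore constant. Take ξ to be the sum of two consecutive distinct side vectors.

In each case, take η to be a small multiple of an N-vector. This gives one δ that is thin on all old blocks at both ends.

Let M be the block of the merged cluster containing the band uv. Its other blocks are old blocks. Put L = M ∩ u and R = M ∩ v; both sets are connected. The vector d is a generic axis for M, and the two ends of the band give sides of colours N and S.

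By (C), the band and the two faces joining its ends to N and S form a disk in H′, bounded by two simple paths from N to S. The edge NS cuts the complementary disk into two disks. By connectivity, these contain L and R respectively. Thus (L,R) is a split.

Obtain δ′ by adding Λd/2 on v and −Λd/2 on u. By Lemma 10, for large Λ it is valid on every new block. If K/uv = K₃, the two branch-face coefficients are also positive for large Λ, because we displace u and v towards their old positions.

For small ε, both P + εδ and P′ + εδ′ have positive face determinants. Corresponding vertices differ by multiples of d, also after the planar normalization. One parallel step therefore joins them.

Lemma 10 now makes M thin, and we realize this morph as in Lemma 11. Finally, Lemma 11 connects both ends to the defaults. ∎

### Repairing condition (C)

Suppose K/uv is simple or is K₃. At each of the two faces uvw, contraction concatenates the bands wu and wv. Let i_u, i_v, i_w be the vertices of that branch face. Condition (C) survives exactly when, at both faces, no vertex of w other than i_w has neighbours in both u and v. Call such a vertex an *obstruction*.

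**Lemma 13.** Suppose K has at least four vertices and there is an obstruction at uvw. Then a nonempty proper subset Y of v or of w can be moved into u, giving another clustering of type K. For any placement, the two default inflations are joined by O(n³) steps.

*Proof.* Walk along the band vw from the branch face f. Let z be the first vertex other than i_v and i_w that has a neighbour in u. The construction is symmetric in v and w, so assume z ∈ w.

Let f₁ and f₂ be the first faces containing z along the bands wv and wu, starting from f. Join f₁ to f₂ by the dual path around z on the side towards f. It crosses only edges within w, since z meets neither band earlier. Adding this path cuts off a set Y containing i_w but not z.

We obtain a clustering in which the face uvw is subdivided by a new vertex Y. Indeed, its bands are subintervals of old bands, together with one new band consisting of consecutive edges at z.

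Contracting Y into w restores the old clustering. Contracting Y into u has no obstruction either:

* only z in w − Y is adjacent to Y;
* by the choice of z, no vertex of v other than i_v is adjacent to both Y and u.

Place Y inside the face uvw in general position, using positive weights with O(log n) bits. A vertex subdividing a face can move to any corner of that face. Apply Lemma 12 backwards for Yw, and then forwards for Yu. ∎

## 7. Proofs of the theorems

We need the following form of Cairns's contraction argument.

**Lemma 14.** A general-position drawing of K with at least five vertices has an edge uv with the following property. Moving P_v linearly to P_u gives drawings of K until the end, and then a drawing of the simple triangulation K/uv. In the plane, u and v can both be chosen inner.

*Proof.* It suffices to find a vertex v of degree at most five whose link polygon has a triangulation with positive determinants. Every triangulation of such a polygon is a fan; let u be its centre.

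By linearity, all determinants stay positive, except that the two at uv vanish at the end. The limiting facewise map has degree one, so it is an embedding. Uniqueness of shortest paths excludes parallel edges.

*The plane.* Let q(v) count the outer neighbours of an inner vertex v. Euler's formula gives

Σ_{v inner} (6 − deg v − q(v)) = 0.

Some inner vertex has degree at most four, or has degree five and no outer neighbour. Otherwise all terms would be nonpositive, and the vertex on an inner face at an outer edge would contribute a negative term.

Triangulate the link of this vertex. The centre u can be chosen inner. For degree three, some neighbour is inner because K has at least five vertices. For degree four, the diagonal cannot join two outer vertices.

*The sphere.* Call v *essential* if all other vertices lie in an open hemisphere. Some four vertices have a positive linear dependence, and every essential vertex is among them. A fifth vertex is a positive combination of three of these, which gives a nonnegative dependence omitting one of the four. So at most three vertices are essential.

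Since Σ(6 − deg v) = 12 and all degrees are at least three, some nonessential vertex v has degree at most five.

If its link lies in an open hemisphere, then so does its star, since v is not essential. Triangulate the star as a planar polygon.

Otherwise the origin is interior to the convex hull of the link. Choose coordinates with P_v = (0,0,1), and scale the link vectors so that their horizontal projections lie on the unit circle. Their upper convex hull, refined if necessary, triangulates the link polygon. The origin lies strictly below each upper facet, so all its triangles have positive determinant. ∎

### Reduction to four clusters

Start with either input drawing. By Lemma 4, one small step puts it in general position with short coordinates, since each vertex has only O(n²) planes to avoid. In the planar case, the outer vertices stay fixed. This drawing is an inflation of the clustering into singletons.

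While there are at least five clusters, choose uv by Lemma 14. Apply Lemma 13 until neither face at uv has an obstruction. Each application enlarges u, so at most n are needed. Then contract v into u by Lemma 12.

There are O(n²) operations, and hence O(n⁵) steps. After each operation we are at a default inflation whose placement consists of vertices of the perturbed input. Therefore **the constant in the O(b) precision bound does not grow with the number of operations**.

### Proof of Theorem 2

The three outer clusters remain singletons. So both inputs reach the same clustering, possibly with different positions for the inner cluster.

Let d be the difference between these positions. The line through them contains at most one outer vertex. The argument for moving clusters in Lemma 12 therefore gives one δ that is thin at both positions. A parallel step and Lemma 11 join the two inflations.

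All keyframes are short. Lemma 4 gives the area bound and permits rounding to a common grid. The construction uses polynomially many combinatorial operations and arithmetic operations on short numbers.

For real inputs of resolution at least r, map the outer triangle affinely to a fixed triangle. This changes the resolution by a factor polynomial in r. One small step at each end rounds the inner vertices to a grid of side r^{−O(1)}. Apply the result just proved and map back.

By [9, Lemma 4], the smallest distance between disjoint vertices or edges of a planar triangulation is an altitude of an inner face. The area bound therefore gives resolution (r/n)^{O(1)}. ∎

### Proof of Theorem 1

Let u₁,…,u₄ be the remaining clusters. Rescale their vectors positively so that

P₁ + P₂ + P₃ + P₄ = 0.

Moving two of these vectors to their midpoint satisfies the geometric hypothesis of Lemma 12, and ends at a placement of K₃.

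We first make u₁,u₂,u₃ singletons. Suppose u₃ is not a singleton. Remove the obstructions to contracting u₃u₄ by transfers into u₄, and contract this edge.

Let z be the vertex of u₃ on the former branch face u₁u₂u₃. By (C), its neighbours in u₁ ∪ u₂ are consecutive. The dual path crossing its remaining edges splits it off as a singleton, and gives a clustering of type K₄. Apply Lemma 12 backwards to this clustering, with {z} at P₃ and the rest of the merged cluster at P₄.

Do the same for u₂ and u₁. Only u₄ gains vertices, so this takes O(n) operations. We reach the clustering whose three singletons form a face of T.

The clusterings for two adjacent faces (i,j,k) and (j,i,k′) both contract to

({i}, {j}, V(T) − {i,j}).

Two applications of Lemma 12 therefore pass from one to the other, using the same four vectors. After O(n) further operations, the singletons form any prescribed face.

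Both inputs have now reached the same clustering. Their placements have the same orientation and each sums to zero. So a matrix G with short entries and positive determinant maps the first to the second.

Gaussian elimination writes G as a product of boundedly many shears and a positive diagonal matrix. Each factor can be applied in one step. The image of an inflation is an inflation, so Lemma 11 completes the morph.

The bounds on steps, precision and running time follow as before. The area of a spherical triangle is at least half the determinant of its unit vertex vectors, which gives the area bound. ∎

**Remark.** Erickson and Howard also allow one face larger than a hemisphere. Such a drawing projects to a planar drawing, so the planar reduction takes it to an inflation with three outer singletons and an inner cluster at P₄.

Now subtract λP₄ from the three outer vectors. This changes neither the framings nor the three inner determinants of the placement. For small ε, the inner faces stay positive and the outer cycle stays simple, so the drawing stays embedded. For large λ, the outer determinant becomes positive. Thus these inputs reduce to Theorem 1 as well.

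### Proof of Corollary 3

We use the overlay construction of Aronov, Seidel and Souvaine [2].

Enclose both drawings in one triangle. Join the same angle of the outer face to the same corner of this triangle by a polygonal path in each drawing. To find such a path, triangulate the region between them and follow a dual path through centroids and edge midpoints. Subdivide the two paths to the same length O(n).

Every bounded face is now an open disk with the same boundary walk in both drawings. Triangulate it by diagonals in each drawing. Represent both triangulations on the convex polygon with vertices (i,i²), overlay them, and triangulate the resulting convex cells. Map this common refinement back to each drawing, affinely on each triangle.

We obtain two drawings of one maximal plane graph with O(n²) vertices and short coordinates. Round the new vertices using Lemma 4, apply Theorem 2, and discard the added vertices and edges. ∎
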